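\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Electrical networks and sharp bounds on the transmission of discrete-time quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We attach two half lines to a finite connected graph with Grover vertices, and
bound the probability that a quantum walk entering along one of them leaves
along the other. If the graph has $m$ edges, this probability is at least
$1/(m+1)$. It is at most $4/5$ unless the graph is a path joining the half
lines. Among simple graphs with $k+1\geq 3$ vertices it is smallest for the
complete graph alone, where it equals $2k^2/(k^4+2k-1)$. All three bounds are
attained. The lower bounds follow from inequalities involving the effective
resistance of the graph.
\end{abstract}

The analysis of an algorithm based on a random walk often comes down to the
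chance that the walk gets from one place to another, and the time this takes.
Classically, both can be studied by treating the graph as a network of
resistors. The effective resistance between two vertices gives escape
probabilities \cite{doyle}, and together with the number of edges it gives the
commute time \cite{chandra}. Belovs showed that the same two quantities control
the cost of searching a graph with a quantum walk \cite{belovs1}.

Scattering theory offers another way to study quantum walks. Farhi and Gutmann
used it in continuous time \cite{farhi}. Feldman and Hillery \cite{fh1,fh2}
developed it for the discrete-time walk on edges of Ref.\ \cite{hillery}. They
joined two half lines, or tails, to a finite graph, and showed that the
probability $P_{out}$ of passing from one tail to the other is the average over
all frequencies of the squared modulus of the transmission amplitude. They also
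suggested that scattering theory might do for quantum walks what electrical
networks do for classical ones. Later work gave methods for computing the
amplitudes on a given graph \cite{andrade}, and placed first-arrival amplitudes
within the theory of matrix Schur functions \cite{bourgain}.

The results closest to ours concern zero frequency. Higuchi and Segawa proved
that a constant incoming wave passes perfectly through any connected graph with
Grover vertices \cite{hs}. With Sabri, they expressed the resulting stationary
state, and its norm, in terms of the electric current \cite{hss1,hss2}. Belovs
found the corresponding statement for transducers, with cost at most half the
sum of the total edge weight and the resistance \cite{belovs2}. Combined with
the simulation of transducers in Ref.\ \cite{bjy}, this shows that a
sufficiently long wave packet crosses the graph. A lower bound on $P_{out}$ of
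the order of the inverse number of edges can be extracted from that argument,
with a loss in the constant. We know of no earlier work that gives the sharp
bounds on $P_{out}$ for general graphs, or the graphs that attain them.

Here we find the exact minimum of $P_{out}$ for a given number of edges, its
exact minimum over simple graphs with a given number of vertices, and its
largest value below one. The formula of Feldman and Hillery requires the
transmission amplitude at every frequency. Our bounds require only the number of
edges, a resistance, a distance and two degrees.

We first describe the walk. Let $G$ be a finite connected graph with $m$ edges.
Loops and multiple edges are allowed, and a loop adds two to the degree of its
vertex. Tails are attached at vertices $a$ and $b$, which may coincide. Every
edge carries two orthonormal states, $e$ and its reverse $\bar e$, one for each
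direction of travel. In one step, $U$, a particle arriving along $e$ at a vertex
of degree $j$ (tails included) leaves along $\bar e$ with amplitude $2/j-1$, and
along each of the other outgoing states with amplitude $2/j$. This is the Grover
vertex. For $j=2$ it gives free propagation, and for $j=3$ it gives the
amplitudes $-1/3$ and $2/3$ used in Ref.\ \cite{fh1}. Some restriction on the
vertices is needed for a lower bound, since with arbitrary vertex operators the
transmission can vanish identically \cite{fh2}.

Let $|{\rm in}_a\rangle$ and $|{\rm out}_a\rangle$ be the incoming and outgoing
states on the first edge of the tail at $a$, and similarly for the tail at $b$.
The walk starts in $|{\rm in}_a\rangle$. A particle that has left $G$ never
returns, so the probability that it first appears in $|{\rm out}_b\rangle$ at
step $n$ is $q(n)=|\langle {\rm out}_b|U^n|{\rm in}_a\rangle|^2$. We define
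\begin{equation}
t(z)=\sum_{n\geq0}z^n\langle {\rm out}_b|U^{n+1}|{\rm in}_a\rangle ,\qquad
r_a(z)=\sum_{n\geq0}z^n\langle {\rm out}_a|U^{n+1}|{\rm in}_a\rangle ,
\end{equation}
and define $r_b$ in the same way as $r_a$. The transmission amplitude of Ref.\
\cite{fh1} is $zt(z)$ in this notation, and the formula given there reads
\begin{equation}
P_{out}=\sum_{n\geq1}q(n)=\frac{1}{2\pi}\int_0^{2\pi}d\theta\,|t(e^{i\theta})|^2 .
\end{equation}

The example in Ref.\ \cite{fh1} is the diamond, a cycle of four edges with tails
at opposite corners. It has $t(z)=8z^2/(9-z^4)$ and $P_{out}=4/5$. Note that
$t(1)=1$ and $t'(1)=5/2$. The second number is half the sum of the number of
edges, $4$, and the resistance between the corners, $1$. The same relation holds
on every graph, and it will be the source of our lower bounds. The value $4/5$
will turn out to be the best that any graph other than a path can do.

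To state the results, let $R$ be the effective resistance between $a$ and $b$
when every edge of $G$ is a unit resistor, and let $d$ be their distance, so
that $R\leq d$. Let $x$ and $y$ be the degrees of $a$ and $b$ in $G$, not
counting the tails. Set $p=2$ if $G$ is bipartite and $p=1$ otherwise.

\begin{enumerate}
\item[(I)] \emph{Every connected graph satisfies}
\begin{equation}\label{main}
P_{out}\geq\frac{1}{m+1},
\end{equation}
\emph{with equality if and only if $a=b$ and every edge is a loop at $a$. Every
bipartite one satisfies $P_{out}\geq2/(m+2)$, which is attained by a star with
both tails at its center. If $a\neq b$, then}
\begin{equation}\label{resist}
\frac{1}{P_{out}}\leq\frac{m+R-d}{p}+\frac12 .
\end{equation}

\item[(II)] \emph{If $a\neq b$, then}
\begin{equation}\label{degree}
\frac14\left(x+\frac1x+y+\frac1y\right)\leq\frac{1}{P_{out}}
\leq m+R-\frac{xy+1}{x+y}.
\end{equation}
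\emph{For any $a$ and $b$, either $G$ is a path with ends $a$ and $b$, possibly
of length zero, and $P_{out}=1$, or else $P_{out}\leq4/5$.}

\item[(III)] \emph{If $G$ is a simple graph with $k+1\geq3$ vertices, then}
\begin{equation}\label{complete}
P_{out}\geq\frac{2k^2}{k^4+2k-1},
\end{equation}
\emph{with equality if and only if $G$ is complete and $a\neq b$.}

\item[(IV)] \emph{If $\ell=m-d$ is the number of edges off a shortest path from
$a$ to $b$, then}
\begin{equation}\label{time}
\sum_{n\leq d+3\ell+1}q(n)\geq\frac{4}{9(\ell+1)}.
\end{equation}
\end{enumerate}

The bound (\ref{main}) is also asymptotically sharp for simple graphs, since by
(III) the complete graph has $mP_{out}\to1$ as $k\to\infty$. The rest of the
paper proves these four statements.

We start with the analytic properties of the amplitudes. These are known
\cite{fh2,bourgain}, and we derive them in the form we need. For an edge state
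$e$ of $G$, put $\psi(e)=\sum_{n\geq0}z^n\langle e|U^{n+1}|{\rm in}_a\rangle$,
and let $|\psi\rangle$ be the vector with these $2m$ components. For $|z|<1$,
\begin{equation}\label{step}
U\bigl(z|\psi\rangle+|{\rm in}_a\rangle\bigr)
=|\psi\rangle+r_a|{\rm out}_a\rangle+t|{\rm out}_b\rangle .
\end{equation}
This is a finite real linear system, so $\psi$, $r_a$ and $t$ are rational
functions with real coefficients. The same holds for a particle entering at $b$.
Let $S(z)$ be the $2\times2$ matrix taking incoming to outgoing amplitudes. For
any incoming vector $\xi$, with internal part $\psi_\xi$, the unitarity of $U$
gives
\[
\|\xi\|^2-\|S\xi\|^2=(1-|z|^2)\|\psi_\xi\|^2
\]
wherever $\psi_\xi$ is finite. Hence $S$ is a contraction in the unit disc, has
no poles in the closed disc, and is unitary on the unit circle.

Equation (\ref{step}) can be turned into a network equation. Let $f(v)$ be the
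sum of the amplitudes arriving at $v$ in $z|\psi\rangle+|{\rm in}_a\rangle$,
multiplied by $2/j$, where $j$ is the degree of $v$ with tails included. The
Grover rule says that $r_a=f(a)-1$, that $t=f(b)$, and that
$\psi(e)=f(v)-z\psi(\bar e)$ when $e$ goes from $v$ to $v'$. Combining the
equations for $e$ and $\bar e$ gives
\[
\psi(e)=\frac{f(v)-zf(v')}{1-z^2}.
\]
At each vertex the outgoing amplitudes have the same sum as the incoming ones.
In terms of $f$, this condition is
\begin{equation}\label{network}
Hf=2\delta_a,\qquad H=\frac{2z}{1-z^2}\,L+\frac{1-z}{1+z}\,D+\Pi .
\end{equation}
Here $L$ and $D$ are the Laplacian and the degree matrix of $G$, $\delta_v$ is
the unit vector at $v$, and $\Pi=\delta_a\delta_a^T+\delta_b\delta_b^T$. For
$0<z<1$ the matrix $H$ is symmetric and positive definite. The transmission
amplitude $t=2(H^{-1})_{ba}$ is therefore the same in both directions, and
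\[
S=\begin{pmatrix}r_a&t\\ t&r_b\end{pmatrix}.
\]
Let $B=-\det S=t^2-r_ar_b$. On the unit circle $|B|=1$, and comparing the entries
of $S^{-1}$ and $S^\dagger$ gives
\begin{equation}\label{conj}
t=B\,t^*,\qquad r_a=-B\,r_b^* \qquad (|z|=1).
\end{equation}

We need two consequences of Eq.\ (\ref{network}). The first is the behavior at
$z=1$, which is a form of the zero-frequency results of Refs.\
\cite{hs,hss1,belovs2}. With $\epsilon=(1-z)/(1+z)$ we have
$H=(1-\epsilon^2)L/(2\epsilon)+\epsilon D+\Pi$. For small $\epsilon>0$ this is at
least $L+\Pi$, which is positive definite because $G$ is connected. The rational
function $f$ is thus bounded as $\epsilon\to0$, and we may write
$f=f^{(0)}+\epsilon f^{(1)}+O(\epsilon^2)$. The two leading orders of Eq.\
(\ref{network}) are
\[
Lf^{(0)}=0,\qquad \tfrac12Lf^{(1)}+\Pi f^{(0)}=2\delta_a .
\]
The first says that $f^{(0)}$ is constant, and summing the components of the
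second shows that the constant is $1$. Then $Lf^{(1)}=2(\delta_a-\delta_b)$, so
that $f^{(1)}(a)-f^{(1)}(b)=2R$. Summing the components of Eq.\ (\ref{network})
itself gives $\epsilon\sum_vD_{vv}f(v)+f(a)+f(b)=2$, so that
$f^{(1)}(a)+f^{(1)}(b)=-2m$. Hence $f^{(1)}(b)=-(m+R)$, and
\begin{equation}\label{zero}
r_a(1)=r_b(1)=0,\qquad t(1)=B(1)=1,\qquad 2t'(1)=B'(1)=m+R .
\end{equation}

The second consequence is that the reflection amplitudes have a fixed sign,
\begin{equation}\label{sign}
r_a(z)\leq0,\qquad r_b(z)\leq0\qquad(0<z<1).
\end{equation}
To see this, note that $f^THf$ is $f(a)^2+f(b)^2$ plus one nonnegative term for
each edge. For an edge joining $v$ and $v'$ this term is
\begin{align*}
&\frac{2z[f(v)-f(v')]^2+(1-z)^2[f(v)^2+f(v')^2]}{1-z^2}\\
&\qquad=f(v)^2-f(v')^2+\frac{2[zf(v)-f(v')]^2}{1-z^2}\;\geq\;f(v)^2-f(v')^2 .
\end{align*}
Keep only the edges of one path from $a$ to $b$. Their terms add up to at least
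$f(a)^2-f(b)^2$, so $2f(a)=f^THf\geq2f(a)^2$. Thus $f(a)\leq1$ and $r_a\leq0$.
Exchanging the tails gives $r_b\leq0$.

The case $a=b$ can now be solved completely. There $r_a=t-1$, and
$|r_a|^2+|t|^2=1$ becomes $|t|^2={\rm Re}\,t$. Averaging over the circle gives
\begin{equation}\label{same}
P_{out}=t(0)=\frac{2}{x+2}\qquad(a=b).
\end{equation}

For $a\neq b$ we use two facts about functions on the unit circle. We write
$\langle g,h\rangle$ for the average of $g^*h$ over the circle, $\|\cdot\|$ for
the corresponding norm, and $g_n$ for the $n$th Fourier coefficient of $g$. All
the functions concerned are rational, with real coefficients and no poles on the
circle. Their inner products are therefore real, and their Fourier coefficients
decay exponentially.

The first fact is a form of the boundary reproducing kernel of Ahern and Clark
\cite{ahern}. \emph{Suppose that $g$ has no poles in the closed disc, that
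$|\Theta|=1$ and $\Theta g^*=zg$ on the circle, and that $\Theta(1)=1$. Then
$h=(1-\Theta)/(1-z)$ satisfies}
\begin{equation}\label{kernel}
\langle h,g\rangle=g(1),\qquad \|h\|^2=\sum_{n=-\infty}^{\infty}|n|\,\Theta_n .
\end{equation}
Indeed, on the circle
\[
h^*g=\frac{g-z^{-1}g^*}{1-z^{-1}}
=\sum_{n\geq0}g_n\,(z^{-n}+z^{-n+1}+\cdots+z^n),
\]
whose average is $\sum_ng_n=g(1)$. Also, since $\sum_n\Theta_n=1$,
\[
|1-\Theta|^2=2-2\,{\rm Re}\,\Theta=\sum_n\Theta_n|1-z^n|^2 ,
\]
and the average of $|1-z^n|^2/|1-z|^2$ is $|n|$. This proves Eq.\
(\ref{kernel}).

Taking $g=t$ and $\Theta=zB$, and applying the Schwarz inequality, already gives
$P_{out}\geq1/(m+R+1)$. On a graph with long thin parts $R$ is comparable to $m$,
so this falls short of (\ref{main}) by a constant factor. To remove the loss we
shall use the fact that nothing is transmitted during the first $d$ steps. That
brings in the early Taylor coefficients of $r_ar_b$, which can have either sign.
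The second fact controls them by means of (\ref{sign}).

Write $(s)_+=\max(s,0)$. \emph{Suppose that $F$ has no poles in the closed disc,
that $|F|\leq1$ on the circle, and that $F(z)\geq0$ for $0<z<1$. Then, for every
$N\geq0$,}
\begin{equation}\label{quarter}
\sum_{n\geq0}(N-n)_+F_n\geq-\frac N4 .
\end{equation}
We may assume $N>0$. The idea is to compare the triangular weight with an
exponential one, for which the sum is nonnegative. Let
$\phi(s)=(1-s)_+-e^{-7s/4}$ for $s\geq0$, and $\phi(s)=0$ for $s<0$. This function
is continuous, and direct integration gives
\[
\int\phi^2\,ds=\frac{19}{147}-\frac{32}{49}e^{-7/4},\qquad
\int(\phi')^2\,ds=2e^{-7/4}-\frac18 .
\]
Write $\phi(s)=\int\hat\phi(\omega)e^{i\omega s}\,d\omega/2\pi$. As in the usual
proof of Carlson's inequality \cite{carlson}, we apply the Schwarz inequality
with a weight, here $16+\omega^2$, and then Plancherel's theorem:
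\begin{align*}
\left(\int|\hat\phi|\,\frac{d\omega}{2\pi}\right)^2
&\leq\frac18\int\bigl[16\phi^2+(\phi')^2\bigr]ds\\
&=\frac{38}{147}-\frac1{64}-\frac{207}{196}e^{-7/4}<0.061<\frac1{16},
\end{align*}
where we used $e^{-7/4}>0.173$. Now
\[
\sum_{n\geq0}\Bigl(1-\frac nN\Bigr)_+F_n
=F\bigl(e^{-7/(4N)}\bigr)+\int\hat\phi(\omega)F(e^{i\omega/N})\,\frac{d\omega}{2\pi}.
\]
The first term on the right is nonnegative, and the second has modulus less than
$1/4$. This proves (\ref{quarter}).

We can now prove (I). Let $a\neq b$. The coefficient $t_n$ is a sum over walks of
length $n$ in $G$ from $a$ to $b$, so it vanishes for $n<d$. If $G$ is bipartite
it also vanishes when $n-d$ is odd, and $r_a$ and $r_b$ are even functions. With
$w=z^p$ and the positive integer $\nu=2d/p$, we can therefore write
\[
t=z^dg(w),\qquad r_ar_b=F(w),\qquad B=\tilde B(w)=w^\nu g(w)^2-F(w).
\]
Then $\|g\|^2=P_{out}$. By Eq.\ (\ref{zero}), $g(1)=\tilde B(1)=1$ and
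$\tilde B'(1)=(m+R)/p$. By (\ref{sign}), $F$ satisfies the hypotheses of
(\ref{quarter}). Equation (\ref{conj}) becomes $w^\nu g=\tilde Bg^*$, so Eq.\
(\ref{kernel}) applies in the variable $w$ with $\Theta=w^{1-\nu}\tilde B$. The
Schwarz inequality gives $1\leq\|h\|^2P_{out}$. Since $\tilde B_n=-F_n$ for
$n<\nu$, we find
\begin{align}
\frac1{P_{out}}&\leq\sum_{n\geq0}|n+1-\nu|\,\tilde B_n\nonumber\\
&=\frac{m+R}{p}+1-\nu-2\sum_{n\geq0}(\nu-1-n)_+F_n\nonumber\\
&\leq\frac{m+R}{p}+1-\nu+\frac{\nu-1}{2}=\frac{m+R-d}{p}+\frac12 .
\end{align}
This is (\ref{resist}). Because $R\leq d$, it implies $1/P_{out}\leq m/p+1/2$, so
both of the other bounds in (I) hold strictly when $a\neq b$. When $a=b$, Eq.\
(\ref{same}) gives $1/P_{out}=1+x/2$. We always have $x\leq2m$, with equality
exactly when every edge is a loop at $a$. In a bipartite graph $x\leq m$, with
equality at the center of a star. This completes the proof of (I).

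We turn to (II), which uses the values of the amplitudes at $z=0$. For $a\neq b$
these are $t(0)=0$, $r_a(0)=-\rho_a$ and $r_b(0)=-\rho_b$, where
\[
\rho_a=\frac{x-1}{x+1},\qquad\rho_b=\frac{y-1}{y+1}.
\]
Thus $B_0=B(0)=-\rho_a\rho_b$. Take $g=t$ and $\Theta=zB$ in Eq.\ (\ref{kernel}).
The function $h=(1-zB)/(1-z)$ has $\langle h,t\rangle=1$ and $\|h\|^2=m+R+1$. It
is analytic in the disc, with $h(0)=1$, and $h=Bh^*$ on the circle. These facts
and Eq.\ (\ref{conj}) give
\[
\langle1+B,h\rangle=2,\qquad\langle1+B,t\rangle=0,\qquad\|1+B\|^2=2(1-\rho_a\rho_b).
\]
The component of $h$ orthogonal to $1+B$ therefore still has inner product $1$
with $t$, and its squared norm is
\[
m+R+1-\frac{2}{1-\rho_a\rho_b}=m+R-\frac{xy+1}{x+y}.
\]
The Schwarz inequality now gives the right-hand inequality in (\ref{degree}).

For the left-hand inequality we project $r_a$ onto the orthonormal pair $1$ and
$(B-B_0)/\sqrt{1-B_0^2}$. We have $\langle1,r_a\rangle=-\rho_a$, and Eq.\
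(\ref{conj}) gives $\langle B,r_a\rangle=\rho_b$. By Bessel's inequality,
\[
1-P_{out}=\|r_a\|^2\geq\rho_a^2+\frac{\rho_b^2(1-\rho_a^2)^2}{1-\rho_a^2\rho_b^2},
\]
which rearranges to
\begin{equation}
P_{out}\leq\frac{(1-\rho_a^2)(1-\rho_b^2)}{1-\rho_a^2\rho_b^2}
=\frac{4}{x+1/x+y+1/y}.
\end{equation}
The middle expression is the familiar transmission probability of two barriers
combined incoherently. No arrangement of edges between $a$ and $b$ can improve
on it.

To finish (II), suppose that $a\neq b$ and $x=1$. The particle passes freely
through $a$, so we may regard $a$ as part of the tail and attach the tail at its
neighbor. This divides $t$ by $z$ and does not change $P_{out}$. Repeat this at
both ends as long as possible. If $G$ is a path with ends $a$ and $b$, we are left
with a single vertex, and $P_{out}=1$. Otherwise there are two possibilities.
Either the tails meet at a vertex of a graph with at least one edge, and Eq.\
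(\ref{same}) gives $P_{out}\leq2/3$, or they end at distinct vertices of degree at
least two, and (\ref{degree}) gives $P_{out}\leq4/5$.

As a check, let $a$ and $b$ be joined by $j$ parallel edges, so that $m=x=y=j$,
$R=1/j$, $d=1$ and $p=2$. The right side of (\ref{resist}) and the left side of
(\ref{degree}) both equal $(j+1/j)/2$, so both bounds are exact. Subdividing every
edge once replaces $z$ by $z^2$ and preserves $P_{out}$. For $j=2$ this produces
the diamond, and we recover $P_{out}=4/5$.

For (III) we first evaluate $P_{out}$ on the complete graph with $k+1\geq3$
vertices and $a\neq b$. Put
\[
c=k(1+z^2)+2z,\qquad u_\pm=c\pm(1-z^2),\qquad\sigma=\sum_vf(v).
\]
After multiplication by $1-z^2$, Eq.\ (\ref{network}) reads
\[
u_+f(a)=2z\sigma+2(1-z^2),\qquad u_+f(b)=2z\sigma,\qquad cf(v)=2z\sigma ,
\]
where the last equation holds at each of the other $k-1$ vertices. Solving these
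equations gives
\[
t=\frac{4z(1-z^2)c}{u_+\,[\,cu_+-4zc-2(k-1)zu_+]},\qquad t-r_a=\frac{u_-}{u_+}.
\]
By symmetry $r_a=r_b$, so the unitarity of $S$ gives ${\rm Re}(r_a^*t)=0$ and
$|t-r_a|=1$ on the circle. Consequently
\[
P_{out}=\langle t-r_a,t\rangle=\frac1{2\pi i}\oint\frac{t\,u_+}{z\,u_-}\,dz .
\]
The function $tu_+/z$ is analytic in the closed disc. The polynomial
$u_-=(k+1)z^2+2z+k-1$ has two nonreal conjugate zeros $z_1$ and $z_2$, which lie
inside the disc because $z_1z_2=(k-1)/(k+1)$. At either zero,
$c=1-z^2=2(k+z)/(k+1)$ and $u_+=2c$, so that
\[
\frac{tu_+}{z}=\frac{2c}{c-2kz}=\frac{2(k+z)}{k-\kappa z},\qquad\kappa=k^2+k-1 .
\]
Adding the two residues, we obtain
\begin{align}
P_{out}&=\frac{2k(\kappa+1)}{(k+1)(k-\kappa z_1)(k-\kappa z_2)}\nonumber\\
&=\frac{2k^2(k+1)}{(k+1)k^2+2k\kappa+(k-1)\kappa^2}=\frac{2k^2}{k^4+2k-1}.
\end{align}

It remains to show that in every other case a simple graph with $k+1$ vertices
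satisfies
\begin{equation}\label{target}
\frac1{P_{out}}<\frac{k^2}{2}+\frac{2k-1}{2k^2}.
\end{equation}
If $a=b$, Eq.\ (\ref{same}) gives $1/P_{out}\leq(k+2)/2\leq k^2/2$. So let
$a\neq b$, and let $\mu\geq1$ be the number of missing edges, so that
$m=k(k+1)/2-\mu$. If $k=2$, then $G$ is bipartite with two edges, and (I) gives
$1/P_{out}\leq2=k^2/2$. If $\mu\geq(k+1)/2$, then (\ref{resist}) gives
$1/P_{out}\leq m+1/2\leq k^2/2$.

We are left with $k\geq3$ and $1\leq\mu\leq k/2$. Both $x$ and $y$ are at least
$k-\mu$, so $(xy+1)/(x+y)\geq(k-\mu)/2$, and (\ref{degree}) gives
\[
\frac1{P_{out}}\leq\frac{k^2}2+R-\frac\mu2 .
\]
The complete graph contains $k$ edge-disjoint paths from $a$ to $b$ of length at
most two, and each missing edge destroys at most one of them. By Rayleigh's
monotonicity law \cite{doyle}, $R\leq2/(k-\mu)$. If $\mu\geq2$, then
$R\leq1\leq\mu/2$. If $\mu=1$ and $k\geq5$, then $R\leq1/2$. In both cases
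(\ref{target}) follows.

Suppose next that $\mu=1$ and that either $k=4$, or $k=3$ and $a$ is adjacent to
$b$. Then $R\leq2/3$, and $R-\mu/2\leq1/6$ is less than $(2k-1)/(2k^2)$, which is
$7/32$ or $5/18$. The last case is $k=3$ with only the edge between $a$ and $b$
missing. Here $m=5$, $R=1$ and $x=y=2$, and (\ref{degree}) gives
$1/P_{out}\leq19/4$, while the right side of (\ref{target}) is $43/9>19/4$. This
proves (III).

Finally we prove (IV). The argument is a Fourier version of the wave-packet
argument of Refs.\ \cite{belovs2,bjy}, with the free flight along a shortest path
removed. Now let $g(z)=z^{-d}t(z)$, so that $q(n+d+1)=g_n^2$. On the circle
$|g|\leq1$, and Eq.\ (\ref{zero}) gives $g(1)=1$ and $2g'(1)=m+R-2d\leq\ell$. Put
$N=3\ell+1$. The Fej\'er kernel
\[
K=\frac{|1-z^N|^2}{N|1-z|^2}=\sum_{|n|<N}\Bigl(1-\frac{|n|}{N}\Bigr)z^n
\]
has average one and is at most $4/(N|1-z|^2)$. The function
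$1-{\rm Re}\,g=\frac12\sum_ng_n|1-z^n|^2$ is nonnegative, and the average of its
quotient by $|1-z|^2$ is $g'(1)/2$. Therefore
\[
1-\sum_{n=0}^{N-1}\Bigl(1-\frac nN\Bigr)g_n=\langle K,1-{\rm Re}\,g\rangle
\leq\frac{2g'(1)}{N}\leq\frac13 .
\]
Since $\sum_{n=0}^{N-1}(1-n/N)^2=N/3+1/2+1/(6N)\leq\ell+1$, the Schwarz inequality
gives $\sum_{n<N}g_n^2\geq4/[9(\ell+1)]$, which is (\ref{time}).

We have obtained sharp bounds on the probability that a quantum walk crosses a
graph, in terms of quantities taken from the classical theory of electrical
networks. Interference can make the transmission vanish at particular
frequencies, but with Grover vertices it can never push the total below
$1/(m+1)$. The network enters differently than it does for a random walk. A
classical particle at $a$ reaches the first vertex of the tail at $b$ before that
of the tail at $a$ with probability $1/(R+2)$ \cite{doyle}. Among simple graphs
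with a given number of vertices and $a\neq b$, the complete graph is thus the
easiest for it to cross, and the path from $a$ to $b$ is the hardest. For the
quantum walk these two graphs exchange places. One question that we have not
settled is whether $P_{out}\geq1/(m-d+1)$ for every graph. A path with loops at
one vertex attains this value, and (IV) establishes it up to the factor $4/9$.

\end{document}
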